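\documentclass[twocolumn,amsmath,amssymb]{revtex4}
\begin{document}

\title{Long twisted ropes of optical vortices in a speckle field.}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Simulations of a speckle field in a phase-conjugating mirror show twisted ropes of two or three vortex lines, about one Rayleigh range long. We prove that Gaussian paraxial speckle contains isolated, structurally stable ropes of every length, woven according to any periodic braid, and we determine how rare they are. When the product of the allowed width and tilt is large enough, minus the logarithm of the probability of a rope of $L$ Rayleigh ranges has the exact order $L\ln\ln L/\ln L$. The tail of the length distribution is therefore not exponential. For ropes confined to a straight cylinder the order is $L$. The difference is due to coiled beams, which carry a braid over the distance $L$ with power of order $L/\ln L$.
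\end{abstract}

\maketitle

The dark lines of a random wave field form a tangle whose local statistics are well understood \cite{Berry}. Its fractal structure and the linking of its loops have been studied numerically \cite{OHolleran}. Okulov \cite{Okulov} simulated the interference of a speckle with its phase-conjugated (PC) replica and found that vortex lines intertwine into \emph{ropes}. These typically have two or three strands and a length of the order of the Rayleigh range. Braided vortices can also be built deliberately from Bessel beams \cite{Dennis,Voitiv}. For Gaussian fields, the method of Nazarov and Sodin gives a positive density of fixed compact patterns such as knots \cite{Nazarov}, but not the dependence of this density on the size of the pattern. The survival of speckle vortices under a frequency sweep has been measured and fitted by exponentials \cite{Cheng}. The purpose of this communication is to find the probability of a long rope with a prescribed braid. It turns out to exceed every decaying exponential in the length.

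Inside an ideal PC mirror a field with envelope $\psi(r,z)$, $r\in\mathbb R^2$, produces fringes of peak intensity $4|\psi|^2$, which wind into helices around the vortex lines. A rope is seen as a separate entity when it is surrounded by visible fringes. We formalize this as follows. Fix a radius $a$, a tilt $V$ and a threshold $\eta$, all positive. A \emph{rope} of length $L$ is a curve $r=\gamma(z)$, $0\le z\le L$, with Lipschitz constant at most $V$, such that in every plane $z$
\begin{equation}\label{rope}
\begin{split}
&\psi\text{ has a zero in the \emph{core} } |r-\gamma(z)|\le a,\\
&|\psi|\ge\eta\text{ on the \emph{sheath} } a\le|r-\gamma(z)|\le4a .
\end{split}
\end{equation}
Let $P(L)$ be the probability that there is a rope with $\gamma(0)=0$.

A \emph{braid} $\beta$ will mean a smooth motion of $N\ge1$ distinct points $w_j(z)$ with charges $\pm1$, whose charged configuration is periodic in $z$. A rope \emph{carries} $\beta$ if its core contains disjoint thin tubes around the curves $\gamma+w_j$, on whose walls $|\psi|\ge\eta$ and the phase winds according to the charges. Each tube then encloses a vortex line over its whole length, and no perturbation smaller than $\eta$ changes the windings. The braid is drawn at suitable transverse and longitudinal scales independent of $L$, so the number of its periods is proportional to $L$. Let $P_\beta(L)$ be the probability of such a rope with $\gamma(0)=0$.

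Our result, for the Gaussian speckle specified below, is the following. \emph{For every braid $\beta$ there is a constant $C_\beta$ such that, if $aV\ge C_\beta$, then for every $\eta>0$ and all large $L$}
\begin{equation}\label{main}
e^{-CL\frac{\ln\ln L}{\ln L}}\le P_\beta(L)\le P(L)\le e^{-cL\frac{\ln\ln L}{\ln L}} .
\end{equation}
\emph{If $\gamma$ is required to stay in a fixed cylinder $|r|\le r_*$, both probabilities lie between $e^{-CL}$ and $e^{-cL}$. The upper bounds need no condition on $aV$.} Throughout, $c$ and $C$ denote positive constants independent of $L$.

The rate in (\ref{main}) is the one found by Dembo and Mukherjee for the sign persistence of a real Gaussian process with positive covariance decaying as $1/t$ \cite{Dembo}. The rate $L/\ln L$ governs level-set clusters of fields with covariance $1/r$ \cite{Goswami}. From these works we take the idea of balancing the cost of a shift of the field against the frequency of local failures. Their theorems concern monotone events and positive covariances, and neither is available here. Our logarithm has the same origin as the failure of the endpoint Strichartz inequality in two dimensions, which Montgomery-Smith proved using Brownian paths \cite{MS}. That example gives a bright curve. To hold vortices on the curve, several waves of different directions must be bright there at once, and arranging this is the main part of the proof.

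We now specify the model. Transverse lengths are measured in speckle sizes and $z$ in Rayleigh ranges, so the paraxial plane waves are $e_k=\exp(ik\cdot r-i|k|^2z/2)$. The field behind a random phase plate, in the limit of many modes, is
\begin{equation}
\psi(r,z)=\int\sqrt{S(k)}\,e_k(r,z)\,d\xi(k),
\end{equation}
where $\xi$ is circular complex white noise. We assume that $S$ is smooth and positive on a neighborhood of the disc $|k|\le V$. We also assume that, for each polynomial $p$, the function $pS$ is bounded and has uniformly bounded variation along straight lines. A Gaussian spectrum qualifies for every $V$. So does a uniformly lit square or round aperture with that disc in its interior. One integration by parts, in polar coordinates centered at $k=r/z$, gives
\begin{equation}\label{decay}
\Big|\int pS\,e_k(r,z)\,d^2k\Big|\le\frac{C}{1+|z|}.
\end{equation}

A \emph{beam} $h=\int\hat h\,e_k\,d^2k$ has power $\mathcal P(h)=\int|h|^2d^2r$ and Cameron--Martin norm $\|h\|^2=\int|\hat h|^2S^{-1}d^2k$. If its spectrum lies in $|k|\le V$, then $\|h\|^2\le C\mathcal P(h)$. The tilted beam $e_v(r,z)h(r-r_0-vz,z)$ has the same power, and its spectrum is shifted by $v$. A \emph{packet} is a beam with $\hat h\in C_c^\infty$. It is $O(1/(1+|z|))$. By nonstationary phase, it and its gradient decay faster than any power of $|z|$ where $r/z$ keeps away from the spectrum. We call this \emph{rapid decay}. The scalar product of two translated packets is itself a packet evaluated at the difference of their centers.

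Three standard facts about Gaussian measures are used. The first is the shift formula \cite{Bogachev}
\begin{equation}\label{CM}
\mathbb P(\mathcal A+h)=\mathbb E\big[1_{\mathcal A}\,e^{-2{\rm Re}\langle\psi,h\rangle-\|h\|^2}\big],
\end{equation}
where $\langle\psi,h\rangle=\int\hat h^*S^{-1/2}d\xi$. For symmetric $\mathcal A$ the right side is at least $e^{-\|h\|^2}\mathbb P(\mathcal A)$. The second is concentration \cite{Bogachev}: a seminorm with $\Phi(h)\le\sigma\|h\|$ satisfies $\mathbb P(\Phi(\psi)>\mathbb E\Phi+x)\le e^{-x^2/\sigma^2}$. The third is that symmetric convex events are positively correlated \cite{Royen}.

We begin the proof of the lower bound with a straight rope of radius $1$, made of the Bessel modes
\[
\mathcal B_{m\omega}=J_{|m|}(\sqrt{2\omega}\,|r|)\,e^{im\phi-i\omega z},\qquad\omega>0 .
\]
Identify $r$ with $w=x+iy$. For positive charges take the usual braid polynomial $F=\prod_j(w-w_j(z))$ \cite{Dennis}. For general charges take $F=p_++p_-^*$, where $p_+$ is monic of degree $2N$ in $w$ and $p_-$ has lower degree. Both vanish at each $w_j$, with $(p_+',p_-')=(1,0)$ or $(0,1)$ according to the charge. Hermite interpolation determines them uniquely, so $F$ is periodic in $z$. It may have additional zeros, but it has none for large $|w|$. Shrink the transverse scale so that it has none for $|w|\ge1$. Let $\Sigma$ consist of the sheath $1\le|w|\le4$ and the walls of sufficiently thin tubes around the $w_j$. Normalize $F$ so that $|F|\ge2$ on $\Sigma$.

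Approximate the coefficients of $F$ by trigonometric polynomials and multiply by $e^{-i\omega_0z}$ with $\omega_0$ large. Each term is now a multiple of $|w|^{|m|}e^{im\phi-i\omega z}$ with $\omega>0$. On $|w|\le4$ this is the uniform limit, as $\epsilon\to0$, of multiples of $\mathcal B_{m,\epsilon^2\omega}(w,z/\epsilon^2)$. After stretching the braid along $z$ we thus have a finite sum $U$ of Bessel modes, with $|U|\ge1$ on $\Sigma$ and with the prescribed windings.

We shall construct a curve $\gamma$ with $\gamma(0)=0$ and a beam $h$, with slopes and wave vectors bounded by a constant $C_\beta$, such that
\begin{equation}\label{goal}
\begin{gathered}
h(\gamma(z)+\rho,z)=\kappa(z)e^{i\gamma'(z)\cdot\rho}\,[U(\rho,z)+\varepsilon(\rho,z)],\\
|\kappa|\ge1,\qquad|\varepsilon|\le\tfrac12,\qquad\mathcal P(h)\le CL/\ln L,
\end{gathered}
\end{equation}
for $|\rho|\le4$ and $0\le z\le L$.

This suffices. The scaling $h(r/a,z/a^2)$ changes the radius to $a$, and the bound on slopes and wave vectors to $C_\beta/a\le V$. It changes length and power only by constant factors. Suppose that $A\ge4\eta$ and $|\psi-Ah|\le A/4$ within distance $4a$ of $\gamma$. Then $\psi$ has the form (\ref{goal}) with $|\kappa|\ge A$ and $|\varepsilon|\le3/4$, so it has a rope carrying $\beta$. The region concerned is covered by $CL$ unit cubes, and in each of them $\mathbb P(\sup|\psi|>A/4)\le Ce^{-cA^2}$. The shift formula and positive correlation give, for large $A$,
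\begin{equation}\label{balance}
-\ln P_\beta(L)\le CA^2L/\ln L+CLe^{-cA^2}.
\end{equation}
The choice $A^2=c^{-1}\ln\ln L$ yields the lower bound in (\ref{main}).

The construction of $h$ has three steps. We first make one plane wave along a coil at low power. We then superpose many such waves along nested zigzags, which gives $U$ over most of the length. Finally we bridge the remaining gaps. All steps use the identity
\begin{equation}\label{source}
\mathcal B_{m\omega}(r,z)=\int e^{-i\omega s}E(r,z-s)\,ds .
\end{equation}
Here $E=(2\pi)^{-1}\int\chi(\omega')\mathcal B_{m\omega'}d\omega'$, with $\chi$ a narrow smooth bump and $\chi(\omega)=1$. Thus $E$ is a packet whose spectrum is a thin annulus around $|k|=\sqrt{2\omega}$, and (\ref{source}) is Fourier inversion.

The first step is the \emph{coiled beam}. Fix $\delta>0$ and let $T$ be large. We claim that there is a curve $\Gamma$ with $|\Gamma|\le2T^{1/5}$ and $|\Gamma'|\le2T^{-1/10}$, and for each interval $I$ a beam $f_I$ with spectrum in $|k|\le1$, such that
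\begin{align}
\mathcal P(f_I)&\le C|I|/\ln T,\label{c1}\\
|f_I-1|&\le\delta,\label{c2}\\
|f_I|&\le\frac{C}{\ln T}\int_I\frac{ds}{|z-s|}.\label{c3}
\end{align}
Estimate (\ref{c2}) holds when $|r-\Gamma(z)|\le T^{1/11}$ and $z\in I$ is at least $\sqrt T$ from the ends. Estimate (\ref{c3}) holds when ${\rm dist}(z,I)\ge\sqrt T$. Moreover, $|f_I|\le C\int_Ids/(1+|z-s|)$ everywhere.

The mode $\mathcal B_{11}/J_1(\sqrt2)$ equals $1$ on the helix $w=e^{iz}$. Let $E$ be its packet, with spectrum in $1.3<|k|<1.5$. Take a large constant $\lambda$, and let $R_j=\lambda^j$ run through the interval $[T^{1/10},T^{1/5}]$. The number $\nu$ of these radii is of order $\ln T$. Put $\Gamma(z)=\sum_jR_je^{iz/R_j^2}$, and let $\Gamma_j$ be the part of this sum with radii larger than $R_j$. Define $f_I=\nu^{-1}\sum_jf_j$, where
\[
f_j=\int_Ie^{-is/R_j^2}\,E\Big(\frac{r-\Gamma_j(s)}{R_j},\frac{z-s}{R_j^2}\Big)\frac{ds}{R_j^2}.
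\]
In the units $R_j$ for $r$ and $R_j^2$ for $z$, the curve $\Gamma_j$ has slope at most $2/\lambda$. The packets and their scalar products therefore decay rapidly along it. This gives $\mathcal P(f_j)\le C|I|$ in the original units. The spectra of the $f_j$ are disjoint, and (\ref{c1}) follows.

In the scaled units a point admitted in (\ref{c2}) satisfies $r-\Gamma_j(z)=e^{iz}+O(1/\lambda)$. Replacing $\Gamma_j(s)$ by $\Gamma_j(z)$ changes $f_j$ by $O(1/\lambda)$, and extending the integral to the whole line changes it by $o(1)$ as $T\to\infty$. So (\ref{source}) gives $f_j=1+O(1/\lambda)$, which proves (\ref{c2}) for large $\lambda$.

The integrand of $f_j$ is always at most $C/(1+|z-s|)$, which gives the global bound. If $|z-s|\ge\sqrt T$, then $R_j|\Gamma_j|/|z-s|=o(1)$. By rapid decay the integrand is then at most $CR_j^2/|z-s|^2$, unless $1\le R_j|r|/|z-s|\le2$. The exception occurs for at most one $j$. The sum over $j$ is thus at most $C/|z-s|$, which proves (\ref{c3}).

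For the second step we decompose $U$ into plane waves. On $|r|\le4$ each Bessel mode is a uniform limit of combinations of $e_q$ with $|q|=\sqrt{2\omega}$ and $q_x<0$. Indeed, if the Fourier transform of a measure on this disc vanishes on a half circle, it vanishes on the whole circle by analyticity, and the Hahn--Banach theorem applies. A rotation multiplies each mode by a phase. Hence there are vectors $q_1,\dots,q_M$ with negative $x$-components and a constant $C_0\ge1$ such that, for every rotation $\mathcal O$,
\begin{equation}\label{waves}
\Big|\sum_m\alpha_me_{\mathcal Oq_m}-U\Big|<\frac1{10},\qquad\sum_m|\alpha_m|\le C_0,
\end{equation}
for $|r|\le4$ and all $z$, with suitable $\alpha_m=\alpha_m(\mathcal O)$. Moving the $q_m$ slightly along their circles, we may assume that they satisfy no integer relation and have distinct $x$-components. Number them by increasing $x$-component and put $q_{M+1}=0$. Then every $d_m=q_{m+1}-q_m$ has positive $x$-component.

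Set $\delta=1/(20C_0)$ and $K=20C_0+1$. Choose a constant $t$ so large that $M/t\le(20K)^{-100M}$ and that all the vectors $D_m=q_m-q_1-td_m$ have negative $x$-component. Write
\[
\Lambda=\ln L,\quad T_g=L^{20^{-g}},\quad g_*=\Big\lfloor\frac{\ln\Lambda}{10\ln(20K)}\Big\rfloor .
\]
For $g\le g_*$ we have $(20K)^g\le\Lambda^{0.1}$ and $T_g\ge\exp(\Lambda^{0.9})$.

We build a tree of \emph{legs}. A leg has a generation $g$, an interval $I$, a straight axis of slope $k$, a round $n\ge0$, a stage $1\le m\le M+1$ and a rotation $\mathcal O$. Its \emph{middle} is $I$ with a length $T_g\Lambda^{-10}$ removed at each end. The root has $g=n=0$, $m=1$, $I=[0,L]$, axis $r=0$ and $\mathcal O=1$. A leg of stage $M+1$ is called \emph{final}. Final legs and legs of generation $g_*$ have no beam and no children.

Every other leg carries the beam $f_I$ with $T=T_g$, tilted to follow its axis and multiplied by $K^n\alpha_m(\mathcal O)e^{i\theta}$. The phases $\theta$ of different legs are independent and uniform. Near the leg's \emph{coil}, which is its axis displaced by $\Gamma$, this beam imitates $K^n\alpha_me^{i\theta}e_k$. Cut the middle into equal cells of length between $T_{g+1}/2$ and $T_{g+1}$, and split each cell in the ratio $t:1$ into two children.

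The longer child \emph{advances}. It has slope $k+\mathcal Od_m$, stage $m+1$ and the same $n$ and $\mathcal O$, and its axis starts on the parent's coil. The shorter child \emph{recoils}. It has slope $k-t\mathcal Od_m$, stage $1$ and round $n+1$, and its axis continues that of its sibling. Its rotation takes the $x$-direction to the direction of its own slope, and is arbitrary if that slope vanishes.

All slopes are bounded independently of $L$. A round that opens with slope $k$ uses the slopes $k+\mathcal O(q_m-q_1)$. The next round opens with some $k+\mathcal OD_m$, and
\[
|k+\mathcal OD_m|^2=|k|^2+2|k|(D_m)_x+|D_m|^2 .
\]
This is less than $|k|^2$ once $|k|$ exceeds a constant.

The mean slope over a cell equals the parent's slope. The axes of the children therefore stay within $CT_{g+1}$ of the parent's coil, and they jump between cells by at most $2T_g^{-1/10}T_{g+1}\le1$. Summing over generations, the axes of all descendants stay within $Cg_*T_g^{1/20}\ll T_g^{1/11}$ of that coil. So (\ref{c2}) applies to every ancestor at any bounded distance from the axis of a final leg.

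A round involves at most $M$ splittings. Hence the legs that open round $n$ have total length at most $(M/t)^nL$. A nonfinal leg of generation $g$ has $\lfloor g/M\rfloor\le n\le g$, so such legs have total length at most $C(20K)^{-100g}L$. By (\ref{c1}), the sum $H$ of all the beams satisfies
\begin{equation}\label{powerH}
\mathbb E_\theta\mathcal P(H)\le C\sum_gK^{2g}\,\frac{(20K)^{-100g}L}{20^{-g}\Lambda}\le\frac{CL}{\Lambda}.
\end{equation}
The global bound on $f_I$ gives $|H|\le CK^{g_*}\Lambda\le\Lambda^2$ everywhere. The removed ends take a fraction $O(\Lambda^{-10})$ of $[0,L]$ in each generation, and so do the nonfinal legs of generation $g_*$. The final middles therefore cover all but $L\Lambda^{-9}$ of $[0,L]$.

Let $z$ lie in a final middle. A beam-carrying leg of generation $g$ that is not an ancestor is at distance at least $T_g\Lambda^{-10}\ge\sqrt{T_g}$ from $z$. For these legs
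\[
\sum_I\Big(\int_I\frac{ds}{|z-s|}\Big)^2\le C(\ln\Lambda)^2 .
\]
Indeed, the integrals over the legs within $T_g$ of $z$ add up to $O(\ln\Lambda)$, and the other legs contribute at most $CT_g\int_{T_g}^\infty s^{-2}ds$. By (\ref{c3}), the squared moduli of all these stray beams add up to at most $C(20K)^{2g_*}\Lambda^{-2}(\ln\Lambda)^2\le\Lambda^{-3/2}$. Hoeffding's inequality shows that their sum exceeds $1/20$ with probability at most $4\exp(-c\Lambda^{3/2})$. The gradient of the sum is polynomially bounded in $L$. A union bound over a grid of $L^C$ points thus makes the sum at most $1/10$ in all final middles for $|r|\le CL$, with probability tending to one. Using (\ref{powerH}), fix phases for which this holds and $\mathcal P(H)\le CL/\Lambda$.

Consider a final leg of slope $v$ and round $n$. Its $M$ ancestors in that round have slopes $v+\mathcal Oq_m$. At the point $r=r_0+vz+\rho$ we have
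\[
e_{v+q}(r,z)=e_v(r,z)\,e^{iq\cdot r_0}\,e_q(\rho,z).
\]
By Kronecker's theorem the phases $(q_m\cdot r_0)_m$ are dense in the $M$-torus, and by compactness a bounded set of $r_0$ already gives a $\delta$-dense set. We can therefore shift the axis by a bounded amount, to a line $r_0+vz$ for which every $\theta_m+\mathcal Oq_m\cdot r_0$ is within $\delta$ of a multiple of $2\pi$. Along the middle of this line, for $|\rho|\le4$,
\begin{equation}\label{H}
H=K^ne_v\,[U(\rho,z)+\varepsilon],\qquad|\varepsilon|\le4/10 .
\end{equation}
The four contributions to $\varepsilon$, each at most $1/10$, are the error in (\ref{waves}), the error $2C_0\delta$ from the phases and (\ref{c2}), the ancestors in earlier rounds, which give $2C_0/(K-1)$, and the stray beams.

The third step bridges the gaps. Join consecutive shifted final middles by straight chords, and join the first and last of them to $(0,0)$ and $(0,L)$. The chords have bounded slope. To see this, let $g$ be the generation at which the lineages of two consecutive middles separate. The gap between the middles is at least $T_g\Lambda^{-10}$. Its ends lie within $CT_g^{1/5}$ of the axes of two siblings, and the axes of siblings form a path of bounded slope with jumps at most $1$ per cell. The two outer chords are compared with the axis of the root in the same way.

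Every piece of this broken line is longer than $\exp(\Lambda^{0.8})$. Extend the outer chords, and round each corner over a length $C\Lambda^{21}$. This defines $\gamma$, with $|\gamma''|\le\mu=\Lambda^{-21}$.

We guide $U$ along $\gamma$ in the spirit of Bessel beams with curved trajectories \cite{Chremmos}. By (\ref{source}), $U=\int E_s(r,z-s)\,ds$, where $E_s$ is a finite sum of fixed annular packets with factors $e^{-i\omega s}$. For a complex amplitude $b(s)$ put
\begin{equation}\label{W}
W(r,z)=\int b(s)\,e^{i\varphi_s}E_s(y_s,z-s)\,ds,
\end{equation}
where, with $\Theta'=|\gamma'|^2/2$,
\begin{align*}
y_s&=r-\gamma(s)-\gamma'(s)(z-s),\\
\varphi_s&=\Theta(s)+\gamma'(s)\cdot(r-\gamma(s))-\tfrac12|\gamma'(s)|^2(z-s).
\end{align*}
Each integrand is a tilted packet. Differentiation gives $\partial_sy_s=-\gamma''(s)(z-s)$ and $\partial_s\varphi_s=\gamma''(s)\cdot y_s$.

Let $B=\Lambda^{20}$ and $r=\gamma(z)+\rho$ with $|\rho|\le4$. Consider a window of $s$ extending between $B$ and $2B$ on each side of $z$. In it $|y_s-\rho|\le\mu(z-s)^2/2\le|z-s|/\Lambda$, so the packets decay rapidly. Freezing $y_s$, $\varphi_s$ and $b$ at $s=z$, we find that the window contributes
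\begin{equation}\label{near}
\begin{split}
&b(z)e^{i\Theta(z)+i\gamma'(z)\cdot\rho}\,U(\rho,z)\\
&\quad+O\big((\mu+B^{-1})\sup|b|+\sup|b'|\big).
\end{split}
\end{equation}

Divide $[-2B,L+2B]$ into equal segments of length about $\Lambda^4$, and let $b$ vanish outside this interval. Inside it let $|b|=\Lambda^3$, except in the final middles. Near each end of a final middle, just inside its straight part, $|b|$ falls linearly to zero over one segment, and it vanishes between these two ramps. On a straight part $e_v$ is a constant multiple of $e^{i\Theta+iv\cdot\rho}$. We may therefore give $b$ a constant phase on each ramp, so that (\ref{near}) adds in phase to (\ref{H}). At all other division points choose independent uniform phases, and interpolate along the shorter arc. Then $|b'|\le C/\Lambda$, and the error in (\ref{near}) tends to zero.

Take the window to be a union of segments. A segment outside it, at distance $d\ge B$ from $z$, contributes at most $C\Lambda^7/d$. The ramps are more than $B$ apart, so together with their neighbors they contribute $O(\Lambda^8/B)$. The other contributions have mean zero, and those of even index are independent, as are those of odd index. Their squared bounds add up to $O(\Lambda^{-10})$. Hoeffding's inequality and a grid again provide phases for which the total error in $W$ is below $1/10$ for all $|\rho|\le4$ and $0\le z\le L$.

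Scalar products of the packets in (\ref{W}) are $O(1/(1+|s-s'|))$, and the support of $b$ has measure at most $CL\Lambda^{-9}$. Schur's test gives $\mathcal P(W)\le C\Lambda\int|b|^2ds\le CL\Lambda^{-2}$.

Now put $h=H+W$. Where $|b|=\Lambda^3$, the field $H$ is a relative error $O(1/\Lambda)$. Elsewhere (\ref{H}) and (\ref{near}) combine with $|\kappa|=K^n+|b|$. This proves (\ref{goal}), and with it the lower bound in (\ref{main}).

We turn to the upper bound, where $L$ may be taken to be an integer. We first show that the field cannot be strong along most of a rope. Define
\[
Q(X)^2=\int\sum_{i=0}^2|\nabla^i\psi(X+Y)|^2\,\frac{d^3Y}{(1+|Y|)^4}.
\]
Sobolev's inequality gives $|\psi(X+Y)|\le C(1+|Y|)^2Q(X)$. Let $\Phi_L$ be the maximum of $(\sum_{j<L}Q(x_j,j)^2)^{1/2}$ over paths in $\mathbb Z^2$ with $x_0=0$ and steps at most $V+2$. By (\ref{decay}), the covariance matrix of any derivative of $\psi$ at the points $(x_j,j)+Y$ has norm at most $C\ln L$. Hence $\Phi_L(h)\le C\sqrt{\ln L}\,\|h\|$.

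For $\ell\le L\le\ell^2$, cut a path into blocks of length $\ell$. There are at most $C\ell^6$ possible starting points of a block, so concentration gives
\[
\mathbb E\Phi_L\le\lceil L/\ell\rceil^{1/2}(\mathbb E\Phi_\ell+C\ln\ell).
\]
Along the sequence $\ell=2^{2^i}$, the ratio $\mathbb E\Phi_\ell/\sqrt\ell$ increases by at most the summable amounts $C\ln\ell/\sqrt\ell$. Thus $\mathbb E\Phi_L\le C\sqrt L$ for all $L$. For $A$ above a constant it follows that
\begin{equation}\label{strong}
\mathbb P(\Phi_L>A\sqrt L)\le e^{-cA^2L/\ln L}.
\end{equation}

Let $A\le\ln L$ be a large integer, and let $\mathcal A$ be the event that there is a rope $\gamma$ from the origin and $\Phi_L\le A\sqrt L$. Constants below do not depend on $A$. We bound $\mathbb P(\mathcal A)$ by cutting the rope in many ways and counting the results, as in Kesten's pattern argument \cite{Kesten}. Let $x_j$ be the lattice point nearest to $\gamma(j)$. At least $3L/4$ heights satisfy $Q(x_j,j)\le2A$. Select $n=\lfloor L/(2A^2)\rfloor$ of them in $[A^2,L-A^2]$, at mutual distances at least $A^2$.

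We need a version of (\ref{rope}) that tolerates perturbations. A \emph{$u$-rope} of a field $f$ is a $V$-Lipschitz curve such that, in every plane, $|f|\le u$ somewhere in the core and $|f|\ge\eta-u$ on the sheath. Let $u<\eta/2$, and call a point \emph{dark} if $|f|<\eta/2$ there. A dark point within $4a$ of a $u$-rope is at distance less than $a$ from it. The distance between two $u$-ropes of $f$ therefore never lies in $[2a,3a]$. Consequently \emph{two $u$-ropes that start within $2a$ of each other remain within $2a$}. From now on $u=\eta/8$.

Choose $V'>V$ and a packet $G$ whose spectrum lies in $|k|>V'$, in the region where $S$ is smooth and positive. We can arrange $G(0)=0$ and $G(X_0)=1$, where $X_0=(5a/2,0,0)$. The packet decays rapidly in the cone $|r|\le V'|z|$.

At a selected height $j$, let $X$ be a zero of $\psi$ in the core. Round $X$ to $Y\in A^{-2}\mathbb Z^2\times\{j\}$, and round $-\psi(X+X_0)$ to $\zeta\in A^{-2}(\mathbb Z+i\mathbb Z)$. Then $|\zeta|\le CA$. Consider the fields
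\[
\psi_l=\psi+lA^{-2}\zeta\,G(\,\cdot-Y),\qquad l=0,\dots,A^2 .
\]
For large $A$, consecutive fields differ by at most $u$ everywhere. The point $X$ is dark for all of them, and $X+X_0$ is dark for the last.

We claim that some $\psi_l$ has no $2u$-rope over $[j-A,j]$ starting within $2a$ of $\gamma(j-A)$. Suppose that each has one, $\gamma_l$, with $\gamma_0=\gamma$. A zero of $\psi$ in the core at height $j-A$ is dark for all $\psi_l$, by rapid decay. It therefore lies in the core of every $\gamma_l$, so these curves start within $2a$ of one another. Both $\gamma_l$ and $\gamma_{l+1}$ are $3u$-ropes of $\psi_l$, hence they are still within $2a$ at height $j$. By induction on $l$, the dark point $X$ lies in every core. Then $X+X_0$ lies in the sheath of the last rope although it is dark. This contradiction proves the claim. For an $l$ given by the claim, call $G_j=\psi_l-\psi$ the \emph{cut} at $j$.

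Apply the cuts at any $m$ of the $n$ selected heights, obtaining $f=\psi+\sum G_j$. We show that a given $f$ can arise from at most $A^{Cm}$ lists of cuts, by recovering the cuts in order. Let $z_0$ be $0$, or the height of the previous cut plus $A$. Suppose that we know a point $x\in a\mathbb Z^2$ within $a$ of $\gamma(z_0)$; initially $x=0$. Consider all $u$-ropes of $f$ that start at height $z_0$ within $a$ of $x$. This family is determined by $f$, $x$ and $z_0$.

Let $j$ be the height of the next cut. By rapid decay $\gamma$ belongs to the family up to height $j-A$, so all members stay within $2a$ of $\gamma$ until then. No member reaches $j$. Such a member would be within $O(A)$ of $\gamma$ on $[j-A,j]$, while the other cuts are at least $A^2-A$ away in height. It would thus lie in their cones of rapid decay and be a $2u$-rope of $\psi+G_j$, which is excluded.

The family therefore ends between the heights $j-A$ and $j$, and it locates $Y$ and $\gamma(j+A)$ to within $O(A)$. The amplitude of the cut lies in $A^{-4}(\mathbb Z+i\mathbb Z)$ and is at most $CA$. This leaves at most $A^C$ choices for the cut and for the next point $x$, as required.

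Scalar products of different cuts decay rapidly, so $\|\sum G_j\|^2\le CA^2m$. Since $\hat G/S\in C_c^\infty$, the quantity $\langle\psi,G(\,\cdot-Y)\rangle$ is an integral of $\psi$ over the plane $z=j$ against a fixed Schwartz function centered at $Y$. It is thus at most $CQ(x_j,j)$, and $|\langle\psi,\sum G_j\rangle|\le CA^2m$.

For a list $\mathcal G$ of cuts, let $\mathcal A_{\mathcal G}\subset\mathcal A$ be the set of fields to which it is applied. Every field in $\mathcal A$ belongs to $\binom nm$ of these sets. By (\ref{CM}) and the count above,
\begin{align*}
\binom nm\mathbb P(\mathcal A)&\le e^{CA^2m}\sum_{\mathcal G}\mathbb P\Big(\mathcal A_{\mathcal G}+\sum G_j\Big)\\
&\le e^{CA^2m}A^{Cm}\le e^{C_1A^2m}.
\end{align*}
Take $m=\lfloor ne^{-C_1A^2-1}\rfloor$. Since $\binom nm\ge(n/m)^m$, we get $\mathbb P(\mathcal A)\le e^{-m}$. Together with (\ref{strong}),
\begin{equation}\label{upper}
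P(L)\le e^{-cA^2L/\ln L}+e^{-m}.
\end{equation}
For $A=\lfloor(\ln\ln L/2C_1)^{1/2}\rfloor$ we have $m\ge L/(\ln L)^{2/3}$. This completes the proof of (\ref{main}).

For ropes in a fixed cylinder the logarithm disappears. In the upper bound we may use the single path $x_j=0$. Write $d^2k=d\omega\,d\phi$ with $\omega=|k|^2/2$. Plancherel's theorem in $z$ and the Cauchy--Schwarz inequality in $\phi$ give $\int|\nabla^ih(r,z)|^2dz\le C\|h\|^2$, uniformly in $r$. So for this path $\Phi_L(h)\le C\|h\|$, and the first term in (\ref{upper}) becomes $e^{-cA^2L}$. A large constant $A$ gives the bound $e^{-cL}$.

For the lower bound take (\ref{W}) with $\gamma=0$ and $b=1$ on $[-B,L+B]$, where $B$ is now a large constant. Rapid decay gives $W=U+O(1/B)$ on the rope and $\mathcal P(W)\le CL$. The argument leading to (\ref{balance}), with constant $A$, gives $e^{-CL}$.

The two rates have a simple physical reading. A straight diffraction-free beam needs a fixed power for each unit of its length, whatever its width. Helical Bessel modes of very different widths are orthogonal, yet they add in phase along a coil of coils. About $\ln L$ widths are available, and sharing the amplitude among them divides the power by $\ln L$. The zigzags let waves of several directions enjoy this saving at the same place. The factor $\ln\ln L$ is the extra intensity needed to protect the rope from the ordinary speckle around it.

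To summarize, the ropes seen numerically in Ref.~\cite{Okulov} belong to a family containing all periodic braids and all lengths, and their probability obeys (\ref{main}). A rope conditioned to be long leaves any fixed cylinder with overwhelming probability. The equal frequency of the two handednesses reported there is exact, because $\psi^*(-r,-z)$ has the same law as $\psi(r,z)$. Our constants are far from optimal, and the departure from an exponential law is asymptotic and very slow. For a Gaussian spectrum every radius $a$ is covered once the allowed tilt is large enough. We have not determined whether the lower bound in (\ref{main}) persists when $aV$ is small.

\end{document}
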